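\documentclass[12pt,reqno]{amsart}

\usepackage{geometry}
\usepackage{amssymb,mathrsfs,enumitem}

\def\cC{\mathscr{C}}
\def\cD{\mathscr{D}}
\def\cH{\mathscr{H}}
\def\cK{\mathscr{K}}
\def\cL{\mathscr{L}}
\def\cP{\mathscr{P}}
\def\cR{\mathscr{R}}
\def\cS{\mathscr{S}}
\def\cU{\mathscr{U}}
\def\cV{\mathscr{V}}
\def\BZ{\mathbb{Z}}
\def\cone{\operatorname{cone}}
\def\End{\operatorname{End}}
\def\HH{\operatorname{H}}
\def\Hom{\operatorname{Hom}}
\def\id{\operatorname{id}}
\def\mmod{\operatorname{mod}}
\def\rad{\operatorname{rad}}
\def\ttop{\operatorname{top}}

\numberwithin{equation}{section}
\setlist[enumerate]{label={\rm(\roman*)},itemsep=4pt}
\setlist[itemize]{itemsep=4pt}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{ThmIntro}{Theorem}
\renewcommand{\theThmIntro}{\Alph{ThmIntro}}
\theoremstyle{definition}
\newtheorem{Remark}[Lemma]{Remark}
\newtheorem{Definition}[Lemma]{Definition}
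\newtheorem{Setup}[Lemma]{Setup}
\newtheorem{DefIntro}[ThmIntro]{Definition}

\begin{document}

\setlength{\parindent}{0pt}
\setlength{\parskip}{7pt}

\title[Triangulated orbit categories]{Triangulated orbit categories come only from piecewise hereditary algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Orbit categories of the bounded derived category $\cD$ of a finite dimensional algebra $A$ are used to describe differential modules, periodic complexes, and cluster categories. Keller proved that they are triangulated under mild conditions if $A$ is piecewise hereditary.

\medskip
\noindent
This paper proves the converse. Let $F$ be any triangulated autoequivalence for which $\cD/F$ has finite dimensional $\Hom$ spaces. If $\cD/F$ admits a triangulated structure, or merely has weak cokernels, then $A$ is piecewise hereditary.

\medskip
\noindent
This proves the conjecture of Amiot--Oppermann on the image of the derived category in the cluster category. It also determines the algebras of finite global dimension over which, as in the theorems of Ringel--Zhang and Holm--J\o rgensen, all finite dimensional Gorenstein injective differential modules come from bounded complexes.
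\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

This paper determines when an orbit category of the bounded derived category of a finite dimensional algebra is triangulated.

Our starting point is a theorem on differential modules by Ringel--Zhang \cite{RZ}, generalised by Holm--J\o rgensen \cite[thm.\ E]{HJ}. Over a hereditary ring, a Gorenstein injective differential module is determined by its homology up to injective summands. Hence it is obtained from a bounded complex by forgetting the grading. For finite dimensional algebras and modules, this says that the stable category of Gorenstein injective differential modules is the orbit category of the bounded derived category under suspension.

Other orbit categories of derived categories of hereditary algebras are also triangulated, notably the root categories of Peng--Xiao \cite{PX} and the cluster categories of Buan--Marsh--Reineke--Reiten--Todorov \cite{BMRRT}. The general result is due to Keller \cite[thm.\ 1]{Keller} and applies to piecewise hereditary algebras. Keller also showed that orbit categories can fail to be triangulated, and he embedded them in triangulated hulls. Amiot's cluster categories \cite{Amiot} are defined as such hulls.

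This raises the question whether the hereditary hypothesis is necessary. Amiot--Oppermann \cite{AO} conjectured that it is necessary for cluster categories. They proved this for algebras whose quiver has an oriented cycle, and under a fractional Calabi--Yau hypothesis. For powers of the suspension, Fu \cite{Fu} and Stai \cite{Stai} found classes of algebras whose orbit categories are smaller than their hulls. We will prove that the hypothesis is necessary for every algebra and every autoequivalence with $\Hom$ finite orbit category.

The following conventions are in force throughout.
\begin{itemize}
  \item $k$ is a field and $A$ is a connected finite dimensional $k$-algebra.

  \item $\cD$ is the bounded derived category of finite dimensional left $A$-modules. Its suspension is $\Sigma$ and its $\Hom$ functor is $\Hom$. Complexes are indexed cohomologically.

  \item $F$ is a $k$-linear triangulated autoequivalence of $\cD$. As is customary, we replace $\cD$ by an equivalent category so that $F$ becomes an automorphism. We call $F$ \emph{standard} if it is given by derived tensor product with a complex of bimodules.

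  \item The \emph{orbit category} $\cD/F$ has the objects of $\cD$ and the $\Hom$ spaces
\[
  \Hom_{\cD/F}(X,Y) = \bigoplus_{n \in \BZ} \Hom(F^nX,Y).
\]
Composition is graded: the composite of $f$ of degree $n$ and $f'$ of degree $n'$ is $f' \circ F^{n'}f$.
\end{itemize}

\begin{center}
{\bf Orbit categories}
\end{center}

\begin{DefIntro}
\begin{enumerate}
  \item $A$ is \emph{piecewise hereditary} if $\cD$ is triangle equivalent to the bounded derived category of a hereditary abelian category.
  \item $\cD/F$ is \emph{$\Hom$ finite} if its $\Hom$ spaces are finite dimensional.
  \item A \emph{weak cokernel} of a morphism $f$ in an additive category is a morphism $z$ with $zf = 0$ through which each $w$ with $wf = 0$ factors.
\end{enumerate}
\end{DefIntro}

In a triangulated category each morphism has a weak cokernel, given by its cone. Our main result is the following.

\begin{ThmIntro}
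\label{thm:main}
If $\cD/F$ is $\Hom$ finite and each of its morphisms has a weak cokernel, then $A$ is piecewise hereditary.
\end{ThmIntro}

Only the additive structure of $\cD/F$ appears in the hypothesis. Hence the theorem also rules out triangulated structures which are unrelated to that of $\cD$ or have no DG enhancement. Together with Keller's theorem it gives a complete answer.

\begin{ThmIntro}
\label{thm:equivalent}
Assume that $F$ is standard and $\cD/F$ is $\Hom$ finite. Then these statements are equivalent.
\begin{enumerate}
  \item $A$ is piecewise hereditary.
  \item The canonical functor from $\cD$ to the triangulated hull of $\cD/F$ is dense.
  \item $\cD/F$ has a triangulated structure for which $\cD \to \cD/F$ is a triangulated functor.
  \item $\cD/F$ has some triangulated structure.
  \item Each morphism in $\cD/F$ has a weak cokernel.
\end{enumerate}
\end{ThmIntro}

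For example, if $A$ has finite global dimension, then the root category $\cD/\Sigma^2$ is triangulated if and only if $A$ is piecewise hereditary.

\begin{center}
{\bf Cluster categories}
\end{center}

If $A$ has finite global dimension, then $\cD$ has a Serre functor $S$, and the $n$-cluster category $\cC^n_A$ is the triangulated hull of $\cD/S\Sigma^{-n}$. If $A$ has global dimension at most $2$ and is $\tau_2$-finite, then $\cC^2_A$ is $\Hom$ finite; see \cite{Amiot}. The second statement below is the conjecture of \cite{AO}.

\begin{ThmIntro}
\label{thm:AO}
Assume that $A$ has finite global dimension and that $\cD/S\Sigma^{-n}$ is $\Hom$ finite. Then $\cD \to \cC^n_A$ is dense if and only if $A$ is piecewise hereditary.

In particular, if $A$ has global dimension at most $2$ and is $\tau_2$-finite, then $\cD \to \cC^2_A$ is dense if and only if $A$ is piecewise hereditary.
\end{ThmIntro}

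\begin{center}
{\bf Differential modules}
\end{center}

For $m \geqslant 1$, an \emph{$m$-periodic complex} is a complex graded by $\BZ/m$. The case $m=1$ is a differential module. An $m$-periodic complex is \emph{gradable} if it is isomorphic to one obtained from a bounded complex by reducing the grading modulo $m$.

\begin{ThmIntro}
\label{thm:differential}
Assume that $A$ has finite global dimension and let $m \geqslant 1$. Then all $m$-periodic complexes of finite dimensional injective $A$-modules are gradable if and only if $A$ is piecewise hereditary.

In particular, all finite dimensional Gorenstein injective differential $A$-modules are gradable if and only if $A$ is piecewise hereditary.
\end{ThmIntro}

\begin{center}
{\bf Method of proof}
\end{center}

Happel--Zacharia \cite{HZ} proved that if $A$ is not piecewise hereditary, then there are arbitrarily long indecomposable complexes of projective modules. To prove Theorem \ref{thm:main} one needs long indecomposable complexes with a \emph{repeating} pattern, and the repetition must be governed by $F$.

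Our main tool is Proposition \ref{pro:join}. It joins two long indecomposable complexes into one while only changing them near the joint. We use it to join a piece $X$ of a complex to a translate of $X$ under a power of $F$. This produces a single morphism in $\cD/F$ which is annihilated by morphisms of arbitrarily large support that cannot be broken into small ones. Such a morphism has no weak cokernel.

The use of paths of indecomposable objects, and the idea of shortening them with cones, come from work of Ringel and Happel--Zacharia; see \cite{CR}, \cite{HZ}. Lemmas \ref{lem:triangles} and \ref{lem:paths} are known from these sources, and Lemmas \ref{lem:exchange} and \ref{lem:absorb} refine the shortening argument so as to control the size and position of the objects. The implications in Theorems \ref{thm:equivalent}--\ref{thm:differential} which assume that $A$ is piecewise hereditary are known; see \cite{Keller}, \cite{Stai}.

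\begin{center}
{\bf Structure of the paper}
\end{center}

Section \ref{sec:preliminary} collects facts on minimal complexes and triangles. Section \ref{sec:joining} shows how to join indecomposable complexes. Section \ref{sec:main} contains the proofs of Theorems \ref{thm:main}, \ref{thm:equivalent}, \ref{thm:AO}, and Section \ref{sec:differential} the proof of Theorem \ref{thm:differential}.

\section{Preliminary results}
\label{sec:preliminary}

This section sets up the language of minimal complexes, describes how $F$ moves them, and proves an exchange lemma for indecomposable objects.

\begin{Remark}
\label{rmk:minimal}
We identify each object $X$ of $\cD$ with its minimal projective resolution and write $X^j$ for the terms. The largest and smallest degrees of a non-zero term are $\sup X$ and $\inf X$. The following facts are standard.
\begin{enumerate}
  \item A chain map of minimal complexes which is invertible in $\cD$ is an isomorphism of complexes. Hence $X$ is indecomposable in $\cD$ if and only if it is indecomposable as a complex. In that case its non-zero terms occupy an interval. If there is no $j$ with $X^j \neq 0 \neq Y^j$, then $\Hom(X,Y) = 0$.

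  \item The functors $\ttop^j X = X^j/\rad X^j = \HH^j(A/\rad A \otimes_A X)$ send triangles to long exact sequences. Consequently, if the cone of a morphism $\varphi$ has zero terms in degrees $j-1$ and $j$, then $\varphi^j$ is an isomorphism.

  \item The \emph{size} of a perfect complex is $\ell(X) = \sum_j \dim_k \ttop^j X$. It is additive on direct sums, and $\ell(E) \leqslant \ell(U)+\ell(V)$ for each triangle $U \to E \to V \to \Sigma U$. The complex $X$ has at most $\ell(X)$ non-zero terms and total dimension at most $\ell(X)\dim_k A$.

  \item We write $\cP^{\geqslant a}$, $\cP^{<a}$, etc.\ for the classes of objects whose non-zero terms lie in the indicated degrees, and $\cD^{>b}$ for the objects whose cohomology lies in degrees $>b$. These classes are closed under extensions and summands. The class $\cP^{\leqslant b}$ consists of the objects with cohomology in degrees $\leqslant b$, and
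\[
  \Hom(\cP^{\geqslant a},\cP^{<a}) = 0, \qquad \Hom(\cP^{\leqslant b},\cD^{>b}) = 0.
\]
If $A$ has finite global dimension $g$, then $\cP^{>b} \subseteq \cD^{>b} \subseteq \cP^{>b-g}$.
\end{enumerate}
We write $\tau^{\leqslant b}$, $\tau^{>b}$ for soft truncations and $\sigma^{\geqslant a}$, $\sigma^{<a}$, etc.\ for brutal truncations of minimal complexes. The brutal truncation of $X$ to an interval $I = [i,j]$ is $X^I$. A complex concentrated in $I$ \emph{spans} $I$ if it is indecomposable and has non-zero terms in degrees $i$ and $j$.
\end{Remark}

\begin{Lemma}
\label{lem:span}
If $Y$ is indecomposable and $Y^i \neq 0 \neq Y^j$ with $i<j$, then $Y^{[i,j]}$ has a direct summand which spans $[i,j]$.
\end{Lemma}

\begin{proof}
Otherwise $Y^{[i,j]} = B \oplus C$ with $B^j = 0$ and $C^i = 0$. Adjoining the terms of $Y$ in degrees $<i$ to $B$ and those in degrees $>j$ to $C$ decomposes $Y$.
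\end{proof}

\begin{Lemma}
\label{lem:move}
Assume that $\cD/F$ is $\Hom$ finite.
\begin{enumerate}
  \item For each $K \geqslant 1$ there is an integer $n \neq 0$ such that $G = F^n$ satisfies
\[
  G\cP^{\geqslant 0} \subseteq \cP^{\geqslant K}, \qquad G^{-1}\cP^{\leqslant 0} \subseteq \cP^{\leqslant -K}.
\]
  \item $A$ has finite global dimension.
\end{enumerate}
\end{Lemma}

\begin{proof}
An object $X$ is perfect if and only if each $Y$ satisfies $\Hom(X,\Sigma^jY) = 0$ for $j \gg 0$. Hence $F^{\pm 1}$ preserves perfect complexes.

(i) Choose $n \neq 0$ with $\Hom(F^nA,\Sigma^j(A/\rad A)) = 0$ for $|j| \leqslant K$. Then $F^nA$ has no terms in $[-K,K]$, so it is the direct sum of an object of $\cP^{<-K}$ and an object of $\cP^{>K}$. There are no non-zero morphisms between these summands, and $\End(F^nA)$ is connected, so one of them is zero.

If $F^nA \in \cP^{>K}$, set $G = F^n$. Otherwise $F^nA \in \cP^{<-K}$ and we set $G = F^{-n}$. Then each perfect $Y \in \cP^{\leqslant K}$ has $F^nY \in \cP^{<0}$, so $\Hom(GA,Y) = \HH^0(F^nY) = 0$. Applying this to the projection $GA \to \sigma^{\leqslant K}GA$ shows $\sigma^{\leqslant K}GA = 0$.

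In both cases $GA \in \cP^{\geqslant K}$. This implies the first inclusion, because $\cP^{\geqslant 0}$ is generated under extensions and summands by the $\Sigma^{-j}A$ with $j \geqslant 0$. It implies the second because $\HH^j(G^{-1}Y) = \Hom(\Sigma^{-j}GA,Y) = 0$ for $Y \in \cP^{\leqslant 0}$ and $j > -K$.

(ii) Take $G$ as in (i) and suppose that a simple module $T$ is not perfect. For $i \geqslant 0$ we have $\Hom(G^iA,G^iT) \neq 0$, so $\sup G^iT \geqslant 0$. As $G^iT$ is indecomposable and not perfect, it has a non-zero term in degree $0$. Hence $\Hom(G^iT,A/\rad A) \neq 0$ for all $i \geqslant 0$, contradicting $\Hom$ finiteness.
\end{proof}

From here until the end of Section \ref{sec:joining}, we assume that $A$ has finite global dimension $g$. Classes of objects are always closed under isomorphism.

\begin{Lemma}
\label{lem:triangles}
Let $U$ and $V$ be indecomposable.
\begin{enumerate}
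  \item Let $U \to E \to V \to \Sigma U$ be a non-split triangle and $E'$ an indecomposable summand of $E$. Then the components $U \to E'$ and $E' \to V$ are non-zero and non-invertible.
  \item If $f\colon U \to V$ is non-zero and non-invertible and $\Hom(V,\Sigma U) = 0$, then $\cone f$ is indecomposable.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) An invertible component would split the triangle. If $E' \to V$ were zero, then the inclusion of $E'$ would factor through $U$. Then $U \to E'$ would be a split epimorphism, hence invertible. The other case is dual.

(ii) The cone is non-zero. Since $\Hom(V,\Sigma U) = 0$, each endomorphism $e$ of the cone extends to an endomorphism $(e_U,e_V,e)$ of the triangle. We have $fe_U^j = e_V^jf$ for all $j$, so $e_U$ and $e_V$ are both invertible or both nilpotent. Hence $e$ or $1-e$ is invertible.
\end{proof}

\begin{Lemma}
\label{lem:exchange}
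Let $\cU$ and $\cV$ be classes of indecomposable objects, and let $\alpha$ be an additive functor from $\cD$ to abelian groups with $\alpha U \neq 0$ for each $U \in \cU$. Let $U_* \in \cU$ and $V_* \in \cV$ satisfy $\Hom(U_*,V_*) \neq 0$. Call $(U,V) \in \cU \times \cV$ \emph{admissible} if
\[
  \Hom(U,V) \neq 0, \qquad \ell(U) \leqslant \ell(U_*), \qquad \ell(V) \leqslant \ell(V_*).
\]
Assume the following for each triangle $U \to E \to V \to \Sigma U$ with $(U,V)$ admissible.
\begin{itemize}
  \item[\rm(a)] $\alpha U \to \alpha E$ is injective, and each indecomposable summand $E'$ of $E$ with $\alpha E' \neq 0$ is in $\cU$.
  \item[\rm(b)] $E$ has a summand in $\cV$.
\end{itemize}
Then at least one of the following holds.
\begin{enumerate}
  \item $\cU \cap \cV$ contains an object of size at most $\ell(U_*)+\ell(V_*)$.
  \item There is a triangle $C \to U \to V \to \Sigma C$ with $(U,V)$ admissible and $C$ indecomposable.
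\end{enumerate}
\end{Lemma}

\begin{proof}
Suppose that both fail. Then each admissible pair has $U \not\cong V$, so $\Hom(V,\Sigma U) \neq 0$ by Lemma \ref{lem:triangles}(ii). Call an admissible pair \emph{optimal} if $\ell(U)+\ell(V)$ is as small as possible. Take an optimal pair $(U,V)$, an element $0 \neq x \in \alpha U$, and a non-split triangle $U \to E \to V \to \Sigma U$.

By (a) there is a summand $U' \in \cU$ of $E$ such that the component $U \to U'$ does not kill $x$. By (b) there is a summand $V' \in \cV$. Since (i) fails, $U' \not\cong V'$, so
\[
  \ell(U')+\ell(V') \leqslant \ell(E) \leqslant \ell(U)+\ell(V).
\]
Lemma \ref{lem:triangles}(i) gives $\Hom(U,V') \neq 0$ and $\Hom(U',V) \neq 0$. Optimality rules out $\ell(V') < \ell(V)$. Hence $\ell(U') \leqslant \ell(U)$, and $(U',V)$ is again optimal.

Repeating this with $(U',V)$ and the image of $x$ gives an infinite sequence $U \to U' \to U'' \to \cdots$ of non-invertible morphisms whose compositions are all non-zero. Represent them by chain maps. The objects are indecomposable complexes of bounded total dimension, so this contradicts the Harada--Sai Lemma \cite{HS}: a composition of $2^d-1$ non-isomorphisms between indecomposable objects of length at most $d$ is zero.
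\end{proof}

A \emph{path} from $W_1$ to $W_r$ is a sequence $W_1,\ldots,W_r$ of indecomposable objects with $\Hom(W_i,W_{i+1}) \neq 0$ for $1 \leqslant i < r$. We will use the theorem of Happel--Zacharia \cite{HZ}:
\begin{equation}
\label{equ:HZ}
\begin{array}{c}
  \mbox{$A$ is piecewise hereditary if and only if} \\
  \mbox{$\sup X - \inf X$ is bounded on indecomposable perfect complexes $X$.}
\end{array}
\end{equation}

\begin{Lemma}
\label{lem:paths}
If $A$ is not piecewise hereditary, then there is a path from each indecomposable object $X$ to each indecomposable object $Y$.
\end{Lemma}

\begin{proof}
If $Z \to Z'$ is a non-zero non-invertible morphism of indecomposable objects, then Lemma \ref{lem:triangles}(i), applied to its cone, gives a path from $Z'$ to $\Sigma Z$. Hence
\[
  \eta(Z) = \inf\{\, j \mid \mbox{there is a path from $X$ to $\Sigma^jZ$} \,\} \in \BZ \cup \{\pm\infty\}
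\]
satisfies $\eta(Z') \leqslant \eta(Z) \leqslant \eta(Z')+1$ whenever $\Hom(Z,Z') \neq 0$. Moreover $\eta(\Sigma^{-j}Z) = \eta(Z)+j$.

Each indecomposable $Z$ has non-zero morphisms $\Sigma^{-\sup Z}P \to Z \to \Sigma^{-\inf Z}P'$ with $P$, $P'$ indecomposable projective modules. Since $A$ is connected and $\eta(X) \leqslant 0$, either $\eta$ is finite everywhere or it is $-\infty$ everywhere. In the first case $\sup Z - \inf Z \leqslant \eta(P')-\eta(P)+2$, contradicting \eqref{equ:HZ}. So there is a path from $X$ to $\Sigma^jY$ for some $j \leqslant 0$.

Finally, $Y$ is the source or target of a non-zero non-invertible morphism of indecomposable objects. Otherwise it would be a shift of a projective module and $A$ would be simple. By the first sentence of the proof there is a path from $Y$ to $\Sigma Y$, hence one from $\Sigma^jY$ to $Y$.
\end{proof}

\section{Joining indecomposable complexes}
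\label{sec:joining}

This section proves Propositions \ref{pro:join} and \ref{pro:window}, the two inputs to the proof of Theorem \ref{thm:main}.

\begin{Setup}
\label{set:constants}
Assume that $A$ has finite global dimension $g$ and is not piecewise hereditary, so $g \geqslant 2$. Let $\cS$ consist of the simple modules and the objects $\Sigma^{-j}P$ with $P$ indecomposable projective and $0 \leqslant j \leqslant g$. It is finite up to isomorphism. By Lemma \ref{lem:paths} we can choose a path $W_1,\ldots,W_r$ from each object of $\cS$ to each object of $\cS$. Fix an integer $c$ such that each chosen path satisfies
\[
  r \leqslant \ell(W_1)+\cdots+\ell(W_r) \leqslant c, \qquad W_i \in \cP^{\geqslant -c} \cap \cP^{\leqslant c}.
\]
\end{Setup}

The next definition describes a class of indecomposable complexes which is singled out by a feature far below, or far above, degree $0$.

\begin{Definition}
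A \emph{lower end} is a class $\cU$ of indecomposable objects for which there is an additive functor $\alpha$ from $\cD$ to abelian groups, non-zero on each object of $\cU$, such that:
\begin{itemize}
  \item[(E1)] If $U \in \cU$, and $\varphi$ is a morphism $U \to E$ or $E \to U$ with cone in $\cP^{\geqslant -3c}$, then $\alpha\varphi$ is invertible and each indecomposable summand $E'$ of $E$ with $\alpha E' \neq 0$ is in $\cU$.
  \item[(E2)] Some $U \in \cU$ has $\sup U \geqslant 0$.
\end{itemize}
An \emph{upper end} is defined in the same way with $\cP^{\leqslant 3c}$ in (E1) and $\inf U \leqslant 0$ in (E2). In both cases, a \emph{base object} is an object of smallest size among those in (E2).
\end{Definition}

\begin{Lemma}
\label{lem:size}
\begin{enumerate}
  \item Let $U_0$ be a base object of a lower end $\cU$. Then $\sup U_0 = 0$. If $U \in \cU$ and $\ell(U) \leqslant \ell(U_0)+j$ with $j \geqslant 0$, then $U \in \cP^{\leqslant j}$.
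  \item Let $V_0$ be a base object of an upper end $\cV$. Then $\inf V_0 = 0$. If $V \in \cV$ and $\ell(V) \leqslant \ell(V_0)+j$ with $j \geqslant 0$, then $V \in \cP^{\geqslant -j}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Let $U \in \cU$ have $\sup U = t \geqslant 1$. By (E1), applied to $U \to \sigma^{<t}U$, the complex $\sigma^{<t}U$ has a summand $U' \in \cU$. We have $\sup U' = t-1$, since otherwise $U'$ would be a proper summand of $U$. Also $\ell(U') < \ell(U)$. By induction, $\ell(U) \geqslant \ell(U_0)+\sup U$ whenever $\sup U \geqslant 0$, and both claims follow.

(ii) Argue in the same way with $\sigma^{>t}V \to V$, where $t = \inf V \leqslant -1$.
\end{proof}

\begin{Lemma}
\label{lem:absorb}
Let $\cU$ be a lower (respectively, upper) end with base object $U_0$. Let $U_0,W_1,\ldots,W_r,W_{r+1}$ be a path, where $W_1,\ldots,W_r$ is one of the chosen paths and $W_{r+1}$ is in $\cP^{\geqslant -c}$ (respectively, $\cP^{\leqslant c}$). Then there are $U \in \cU$ and $0 \leqslant s \leqslant c$ with
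\[
  \ell(U) \leqslant \ell(U_0)+c, \qquad \Hom(\Sigma^sU,W_{r+1}) \neq 0.
\]
\end{Lemma}

\begin{proof}
We prove by induction on $1 \leqslant j \leqslant r+1$ that there are $U_* \in \cU$ and $0 \leqslant s < j$ with $\ell(U_*) \leqslant \ell(U_0)+\sum_{i<j}\ell(W_i)$ and $\Hom(\Sigma^sU_*,W_j) \neq 0$. For $j=1$ take $U_0$.

Given $U_*$ and $s$ for some $j \leqslant r$, set $V_* = \Sigma^{-s}W_j$ and $W = \Sigma^{-s}W_{j+1}$. If the claim fails for $j+1$, then
\begin{equation}
\label{equ:vanish}
  \Hom(U,W) = \Hom(\Sigma U,W) = 0
  \quad \mbox{for all $U \in \cU$ with $\ell(U) \leqslant \ell(U_*)+\ell(V_*)$.}
\end{equation}
Let $\cV$ be the class of indecomposable $V$ with $\Hom(V,W) \neq 0$. It contains $V_*$. We check the hypotheses of Lemma \ref{lem:exchange}.

Let $(U,V)$ be admissible. Then $V$ has at most $c$ non-zero terms, and it has one in a degree where $W$ has one. Since $W$ is in $\cP^{\geqslant -c}$ (respectively, $\cP^{\leqslant 2c}$), the object $V$ is in $\cP^{\geqslant -3c}$ (respectively, $\cP^{\leqslant 3c}$). So (E1) gives hypothesis (a). By \eqref{equ:vanish}, the map $\Hom(V,W) \to \Hom(E,W)$ is injective, which gives (b).

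Conclusion (i) of Lemma \ref{lem:exchange} contradicts \eqref{equ:vanish}. In conclusion (ii), the morphism $C \to U$ has cone $V$, so $C \in \cU$ by (E1), and $\ell(C) \leqslant \ell(U_*)+\ell(V_*)$. The exact sequence
\[
  \Hom(\Sigma C,W) \to \Hom(V,W) \to \Hom(U,W)
\]
has non-zero middle term, which again contradicts \eqref{equ:vanish}.
\end{proof}

\begin{Proposition}
\label{pro:join}
If $\cU$ is a lower end and $\cV$ is an upper end, then there are integers $0 \leqslant p,q \leqslant c+1$ such that
\[
  \Sigma^p\cU \cap \cV \neq \varnothing, \qquad \cU \cap \Sigma^q\cV \neq \varnothing.
\]
\end{Proposition}

\begin{proof}
Let $U_0$ and $V_0$ be base objects, so $\sup U_0 = \inf V_0 = 0$.

Construction of $p$: There is a non-zero morphism from $U_0$ to a simple module. Since $V_0 \notin \cP^{>0}$, we have $V_0 \notin \cD^{>g}$, so there is a non-zero morphism $\Sigma^{-j}P \to V_0$ with $P$ indecomposable projective and $0 \leqslant j \leqslant g$. Hence Lemma \ref{lem:absorb} applies with $W_{r+1} = V_0$. It gives $U_* \in \cU$ and $0 \leqslant s \leqslant c$ with $\ell(U_*) \leqslant \ell(U_0)+c$ and $\Hom(U_*,\Sigma^{-s}V_0) \neq 0$.

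We apply Lemma \ref{lem:exchange} to the classes $\cU$, $\Sigma^{-s}\cV$ and the objects $U_*$, $\Sigma^{-s}V_0$. By Lemma \ref{lem:size}, an admissible pair $(U,V)$ has $U \in \cP^{\leqslant c}$ and $V \in \cP^{\geqslant 0}$. The morphism $U \to E$ has cone $V$, so (E1) for $\cU$ gives (a). The morphism $\Sigma^sE \to \Sigma^sV$ has cone $\Sigma^{s+1}U \in \cP^{\leqslant c}$, so (E1) for $\cV$ gives (b).

Under conclusion (i), take $p=s$. Under conclusion (ii), the morphisms $C \to U$ and $\Sigma^sV \to \Sigma^{s+1}C$ have cones $V$ and $\Sigma^{s+1}U$. Hence (E1) gives $C \in \cU$ and $\Sigma^{s+1}C \in \cV$, and we take $p = s+1$.

Construction of $q$: There are non-zero morphisms $V_0 \to P$ and $P' \to U_0$ with $P$, $P'$ indecomposable projective. Lemma \ref{lem:absorb} for $\cV$, with $W_{r+1} = U_0$, gives $V_* \in \cV$ and $0 \leqslant s \leqslant c$ with $\ell(V_*) \leqslant \ell(V_0)+c$ and $\Hom(V_*,\Sigma^{-s}U_0) \neq 0$. Now apply Lemma \ref{lem:exchange} to $\cV$ and $\Sigma^{-s}\cU$, in this order. An admissible pair $(V,U)$ has $V \in \cP^{\geqslant -c}$ and $U \in \cP^{\leqslant c}$. The relevant cones are $U \in \cP^{\leqslant 3c}$ and $\Sigma^{s+1}V \in \cP^{\geqslant -3c}$, so the argument above gives $q = s$ or $q = s+1$.
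\end{proof}

\begin{Proposition}
\label{pro:window}
There is an integer $h \geqslant 1$ with the following property. For each $B \geqslant 0$ there is an indecomposable $Y$ with $Y^{-B} \neq 0 \neq Y^{h+B}$ such that exactly one indecomposable summand of $Y^{[0,h]}$, counted with multiplicity, spans $[0,h]$.
\end{Proposition}

\begin{proof}
Let $\lambda(L)$ be the smallest size of an indecomposable $Y$ with $\sup Y - \inf Y \geqslant L$. It is finite by \eqref{equ:HZ}, and $\lambda(L) > L$.

Step 1: We show that $\lambda$ grows linearly. Let $L > 3c$. The indecomposable $U$ with $U^{-L} \neq 0$ form a lower end with $\alpha = \ttop^{-L}$, and a base object $U_0$ has size $\lambda(L)$. Choose a simple module to which $U_0$ has a non-zero morphism. Apply Lemma \ref{lem:absorb} to the chosen path from this module to some $\Sigma^{-1}P$, with $W_{r+1} = W_r = \Sigma^{-1}P$. The resulting $U$ has non-zero terms in degrees $-L$ and $s+1$. Hence $\lambda(L+1) \leqslant \lambda(L)+c$, and
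\[
  \gamma = \liminf_{L \to \infty} \lambda(L)/L
\]
satisfies $1 \leqslant \gamma < \infty$.

Step 2: Choose $h \geqslant 1$ with $\lambda(h) \geqslant \frac45\gamma(h+1)$. Given $B$, take a large $L$ with $\lambda(L) \leqslant \frac65\gamma L$ and an indecomposable $Y$ of size $\lambda(L)$ with $Y^0 \neq 0 \neq Y^L$. The interval $[B,L-B]$ contains at least $(L-2B-h)/(h+1)$ disjoint intervals $I$ with $h+1$ elements. By Lemma \ref{lem:span}, each $Y^I$ has a summand which spans $I$, and such a summand has size at least $\lambda(h)$. If each $Y^I$ had two such summands, then
\[
  \tfrac65\gamma L \geqslant \ell(Y) \geqslant \tfrac85\gamma(L-2B-h),
\]
which is false for large $L$. So some $Y^I$ has exactly one, and a shift of $Y$ is as required.
\end{proof}

\section{Main theorems}
\label{sec:main}

This section constructs a morphism in $\cD/F$ without a weak cokernel and deduces Theorems \ref{thm:main}, \ref{thm:equivalent}, \ref{thm:AO}.

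\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:move}(ii), $A$ has finite global dimension $g$. Assume that $A$ is not piecewise hereditary. Take $c$ from Setup \ref{set:constants} and $h$ from Proposition \ref{pro:window}, and set
\[
  a = 3c+2, \qquad a' = a+1+h, \qquad b = a'+g, \qquad I = [a+1,a'].
\]
Note that $\cD^{>b} \subseteq \cP^{>a'}$. Choose $G = F^n$ as in Lemma \ref{lem:move}(i) with $K = b+3c+1$. Then
\begin{equation}
\label{equ:G}
  G\cP^{\geqslant -3c} \subseteq \cP^{>b},
\end{equation}
and each $\Psi = \Sigma^tG$ with $|t| \leqslant c+1$ satisfies
\begin{equation}
\label{equ:Psi}
  \Psi\cP^{\geqslant a} \subseteq \cP^{\geqslant b+2}, \qquad \cP^{\leqslant b} \subseteq \Psi\cP^{<a}.
\end{equation}
In particular $\Psi\cD^{>b} \subseteq \cD^{>b}$ and $\cP^{<a} \subseteq \Psi\cP^{<a}$.

Step 1: We define an object $X$ and a functor $\rho$.

Choose $K' \geqslant a'$ with $GA \in \cP^{\leqslant K'}$, so $G\cP^{<0} \subseteq \cP^{<K'}$. By Proposition \ref{pro:window} there is an indecomposable $Y$ with $Y^0 \neq 0 \neq Y^{K'}$ such that exactly one indecomposable summand $M$ of $Y^I$ spans $I$.

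For $Z$ in $\cD$, let $\rho Z$ be the space of chain maps $M \to Z^I$ modulo those which are not split monomorphisms. It is a vector space over the residue division ring of the local ring of chain endomorphisms of $M$, and its dimension is the multiplicity of $M$ in $Z^I$. A null homotopic map of minimal complexes has its image in the radical, so $\rho$ is an additive functor on $\cD$. Remark \ref{rmk:minimal}(ii) gives:
\begin{equation}
\label{equ:rho}
  \mbox{If $\cone\varphi \cong B \oplus C$ with $B \in \cP^{<a}$ and $C \in \cD^{>b}$, then $\rho\varphi$ is invertible.}
\end{equation}

Set $X = \sigma^{\geqslant a}\tau^{\leqslant b}Y$, which is in $\cP^{\geqslant a} \cap \cP^{\leqslant b}$. The morphism $\tau^{\leqslant b}Y \to Y$ is an isomorphism in degrees $\leqslant a'$. Hence the induced morphism $X \to \sigma^{\geqslant a}Y$ has the same cone $\tau^{>b}Y$, and it follows that
\[
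  X \cong \tau^{\leqslant b}\sigma^{\geqslant a}Y, \qquad \dim \rho X = \dim \rho Y = 1.
\]

Step 2: We join $X$ to translates of itself.

Consider the following classes of indecomposable objects.
\begin{align*}
  \cL & = \{\, U \mid \mbox{$\rho U \neq 0$ and $\tau^{\leqslant b}U$ is isomorphic to a summand of $X$} \,\}, \\
  \cR & = \{\, V \mid \mbox{$\rho V \neq 0$ and $\sigma^{\geqslant a}V$ is isomorphic to a summand of $X$} \,\}.
\end{align*}

The class $\cR$ is an upper end with functor $\rho$. Indeed, a morphism with cone in $\cP^{\leqslant 3c} = \cP^{\leqslant a-2}$ is an isomorphism in degrees $\geqslant a$, which gives (E1). For (E2), the complexes $\tau^{\leqslant b}Y$ and $Y$ have isomorphic truncations to $[0,a']$. By Lemma \ref{lem:span} and the Krull--Schmidt Theorem, $\tau^{\leqslant b}Y$ has an indecomposable summand $V$ with $V^0 \neq 0 \neq V^{a'}$. By Lemma \ref{lem:span} again, a summand of $V^I$ spans $I$. It is a summand of $Y^I$, so it is isomorphic to $M$. Hence $V \in \cR$ and $\inf V \leqslant 0$.

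The class $G^{-1}\cL$ is a lower end with functor $\rho G$. Indeed, if $\varphi$ has cone in $\cP^{\geqslant -3c}$, then $G\varphi$ has cone in $\cD^{>b}$ by \eqref{equ:G}. So $\tau^{\leqslant b}$ and $\rho$ invert $G\varphi$, which gives (E1). For (E2), the preceding argument with the interval $[a+1,K']$ gives an indecomposable summand $U$ of $\sigma^{\geqslant a}Y$ with $\rho U \neq 0$ and $U^{K'} \neq 0$. Then $U \in \cL$, and $\sup G^{-1}U \geqslant 0$ by the choice of $K'$.

Proposition \ref{pro:join} now gives $0 \leqslant p,q \leqslant c+1$ such that
\[
  \cL \cap \Psi\cR \neq \varnothing \quad \mbox{for $\Psi = \Sigma^{-p}G$ and for $\Psi = \Sigma^qG$.}
\]
For each of these two functors, pick $Z^{\circ} \in \cL \cap \Psi\cR$, write
\[
  X \cong \tau^{\leqslant b}Z^{\circ} \oplus X' \cong \sigma^{\geqslant a}(\Psi^{-1}Z^{\circ}) \oplus X'',
\]
and set $Z = Z^{\circ} \oplus X' \oplus \Psi X''$. The truncation morphisms and the inclusions of summands give morphisms $u\colon X \to Z$ and $v\colon \Psi X \to Z$. By \eqref{equ:Psi},
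\[
  \cone u \cong \tau^{>b}Z^{\circ} \oplus \Psi X'' \in \cD^{>b}, \qquad
  \cone v \cong \Psi\sigma^{<a}(\Psi^{-1}Z^{\circ}) \oplus X' \in \Psi\cP^{<a}.
\]
By \eqref{equ:rho}, the spaces $\rho Z$ and $\rho\Psi^{-1}Z$ have dimension $1$. Both functors $\rho$ and $\rho\Psi^{-1}$ are non-zero on $Z^{\circ}$, so both vanish on $X' \oplus \Psi X''$.

Let $e$ be an endomorphism of $Z$. Its component $Z^{\circ} \to Z^{\circ}$ is invertible or nilpotent, and a nilpotent endomorphism of a space of dimension $1$ is zero. Hence $\rho(e) \neq 0$ if and only if this component is invertible, and the same holds for $\rho\Psi^{-1}(e)$.

Step 3: We repeat the joint periodically.

Choose a periodic sequence of integers $(t_i)_{i \in \BZ}$ with $t_{i+1}-t_i \in \{-p,q\}$, and let $m$ be a period. This is possible: if $pq = 0$, use a constant sequence, and otherwise let $q$ steps of size $-p$ alternate with $p$ steps of size $q$. Set
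\[
  \Phi_i = \Sigma^{t_i}G^i, \qquad \rho_i = \rho\Phi_i^{-1}.
\]
For $0 \leqslant i < m$, apply $\Phi_i$ to the data constructed in Step 2 for $\Psi = \Sigma^{t_{i+1}-t_i}G$. Since $\Phi_{i+m} \cong G^m\Phi_i$, we can extend the result to a diagram
\[
  \cdots \longleftarrow X_i \xrightarrow{\ u_i\ } Z_i \xleftarrow{\ v_i\ } X_{i+1} \xrightarrow{\ u_{i+1}\ } Z_{i+1} \longleftarrow \cdots
\]
on which $G^m$ acts by adding $m$ to the indices. It has the following properties for each $i \in \BZ$.
\begin{itemize}
  \item[(P1)] $X_i \cong \Phi_iX$, \ $\cone u_i \in \Phi_i\cD^{>b}$, \ and $\cone v_i \in \Phi_{i+1}\cP^{<a}$.
  \item[(P2)] $Z_i \in \Phi_i\cP^{\geqslant a} \cap \Phi_{i+1}\cP^{\leqslant b}$, \ $\rho_iZ_i \neq 0$, \ and $\rho_{i+1}(v_i)$ is invertible.
  \item[(P3)] If $e \in \End(Z_i)$ and $\rho_i(e) \neq 0$, then $\rho_{i+1}(e) \neq 0$.
  \item[(P4)] The classes $\Phi_i\cP^{<a}$ increase with $i$, and the classes $\Phi_i\cD^{>b}$ decrease with $i$. Moreover $\Sigma X_i \in \Phi_{i+1}\cP^{<a} \cap \Phi_{i-1}\cD^{>b}$.
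\end{itemize}
Here (P1) and (P3) come from Step 2, (P2) follows from (P1) and \eqref{equ:rho}, and (P4) follows from \eqref{equ:Psi}.

A \emph{compatible family} with target $W$ is a family of morphisms $w_i\colon Z_i \to W$, almost all zero, such that $w_{i+1}u_{i+1} = w_iv_i$ for each $i \in \BZ$.

Step 4: Let $N \geqslant 2$. We construct an object $W$ such that
\begin{itemize}
  \item[(W1)] some compatible family $y$ with target $W$ has $\rho_1(y_1) \neq 0$,
  \item[(W2)] each compatible family $w$ with target $W$ and $\rho_1(w_1) \neq 0$ has $w_N \neq 0$.
\end{itemize}

Let $W$ be the cone of the morphism
\[
  \bigoplus_{j=0}^{N+1} X_j \longrightarrow \bigoplus_{j=0}^{N} Z_j
\]
with components $u_j$ and $-v_j$. The canonical morphisms $y_j\colon Z_j \to W$, extended by zero outside $[0,N]$, form a compatible family.

Let $1 \leqslant i \leqslant N-1$. The octahedral axiom gives $\cone y_i \cong B \oplus C$ with
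\[
  B = \cone\Big( \bigoplus_{j=0}^{i} X_j \to \bigoplus_{j=0}^{i-1} Z_j \Big), \qquad
  C = \cone\Big( \bigoplus_{j=i+1}^{N+1} X_j \to \bigoplus_{j=i+1}^{N} Z_j \Big).
\]
The two matrices are bidiagonal. Hence $B$ is an iterated extension of $\Sigma X_0$ and the cones of $v_0,\ldots,v_{i-1}$, while $C$ is an iterated extension of $\Sigma X_{N+1}$ and the cones of $u_{i+1},\ldots,u_N$. By (P1) and (P4),
\[
  B \in \Phi_i\cP^{<a} \subseteq \Phi_{i+1}\cP^{<a}, \qquad
  C \in \Phi_{i+1}\cD^{>b} \subseteq \Phi_i\cD^{>b}.
\]
This has two consequences. First, $\rho_i(y_i)$ and $\rho_{i+1}(y_i)$ are invertible by \eqref{equ:rho}. With (P2), this proves (W1). Secondly, $\Hom(Z_i,B \oplus C) = 0$ by (P2) and Remark \ref{rmk:minimal}(iv). So each morphism $Z_i \to W$ factors through $y_i$.

Now let $w$ be a compatible family with $\rho_i(w_i) \neq 0$, and write $w_i = y_ie$ with $e \in \End(Z_i)$. Then $\rho_i(e) \neq 0$, so $\rho_{i+1}(e) \neq 0$ by (P3). Therefore
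\[
  \rho_{i+1}(w_{i+1}u_{i+1}) = \rho_{i+1}(y_i)\,\rho_{i+1}(e)\,\rho_{i+1}(v_i) \neq 0,
\]
whence $\rho_{i+1}(w_{i+1}) \neq 0$. Induction on $i$ proves (W2).

Step 5: We exhibit a morphism in $\cD/F$ with no weak cokernel.

Set $\widehat{X} = X_0 \oplus \cdots \oplus X_{m-1}$ and $\widehat{Z} = Z_0 \oplus \cdots \oplus Z_{m-1}$. Let $f \in \Hom_{\cD/F}(\widehat{X},\widehat{Z})$ have the entries $u_i$ and $-v_i$ for $0 \leqslant i < m$. The entry $-v_{m-1}$ has source $X_m = F^{nm}X_0$, so it has degree $nm$. All other entries have degree $0$.

Since $F^{jnm}\widehat{Z} = Z_{jm} \oplus \cdots \oplus Z_{jm+m-1}$, an element $w$ of $\Hom_{\cD/F}(\widehat{Z},W)$ which is concentrated in degrees divisible by $nm$ is the same as a family of morphisms $w_i\colon Z_i \to W$, almost all zero. The equation $wf = 0$ says that the family is compatible.

Suppose that $f$ has a weak cokernel $z$, and let $\delta \geqslant 0$ bound the differences between the degrees of its non-zero components. Take $W$ and $y$ from Step 4 with $N = (\delta+1)m+1$. Since $yf = 0$, we have $y = \sum_j x_jz$ for finitely many homogeneous morphisms $x_j$ in $\cD/F$. Let $w^{(j)}$ be the part of $x_jz$ in degrees divisible by $nm$. Since $f$ and $y$ are concentrated in such degrees, we have
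\[
  w^{(j)}f = 0, \qquad y = \sum_j w^{(j)}.
\]
By (W1), one of the compatible families $w = w^{(j)}$ has $\rho_1(w_1) \neq 0$. By (W2), both $w_1$ and $w_N$ are non-zero. Their degrees differ by $(\delta+1)m|n| > \delta$. This is impossible, since the non-zero components of $x_jz$ have degrees which differ by at most $\delta$.
\end{proof}

\begin{Remark}
\label{rmk:Keller}
We recall what is needed from \cite{Keller}. If $F$ is standard, then $\cD/F$ embeds fully faithfully in its triangulated hull, and the functor from $\cD$ to the hull is triangulated. Assume that $\cD$ is the bounded derived category of a hereditary abelian category $\cH$ and that the following conditions hold.
\begin{itemize}
  \item[(K1)] For each indecomposable $U \in \cH$, only finitely many $F^iU$ are in $\cH$.
  \item[(K2)] There is an $N$ such that the $F$-orbit of each indecomposable object meets $\Sigma^j\cH$ for some $0 \leqslant j \leqslant N$.
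\end{itemize}
Then \cite[thm.\ 1 and its proof]{Keller} shows that the embedding is an equivalence.

Some authors close the hull under summands. This makes no difference here when $\cD/F$ is $\Hom$ finite. Indeed, a finite dimensional $\BZ$-graded algebra with local degree $0$ part is local by \cite{GG}, so indecomposable objects of $\cD$ have local endomorphism rings in $\cD/F$.
\end{Remark}

\begin{proof}[Proof of Theorem \ref{thm:equivalent}]
The implications (ii) $\Rightarrow$ (iii) $\Rightarrow$ (iv) $\Rightarrow$ (v) are immediate, and (v) $\Rightarrow$ (i) is Theorem \ref{thm:main}.

(i) $\Rightarrow$ (ii): We verify the conditions of Remark \ref{rmk:Keller}. The object $A$ is a finite direct sum of shifts of objects of $\cH$. Hence there is a $d$ such that the cohomology $\HH^jU = \Hom(A,\Sigma^jU)$ of each $U \in \cH$ vanishes for $|j| > d$. So (K1) follows from the finite dimensionality of $\Hom_{\cD/F}(\Sigma^{-j}A,U)$ for $|j| \leqslant d$.

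Choose $\kappa \geqslant 1$ with $F^{\pm 1}A \in \cP^{\leqslant \kappa}$. For an indecomposable $Z$, consecutive terms of the sequence $\sup F^iZ$ differ by at most $\kappa$. The sequence is unbounded above and below by Lemma \ref{lem:move}(i). So some $i$ satisfies $-d-\kappa \leqslant \sup F^iZ \leqslant -d$. We have $F^iZ \in \Sigma^j\cH$ for some $j$, and $|\sup F^iZ + j| \leqslant d$. Hence $0 \leqslant j \leqslant 2d+\kappa$, which proves (K2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:AO}]
The Serre functor is derived tensor product with $\Hom_k(A,k)$, so $F = S\Sigma^{-n}$ is standard. Apply the equivalence of (i) and (ii) in Theorem \ref{thm:equivalent}.
\end{proof}

\section{Differential modules}
\label{sec:differential}

This section applies Theorem \ref{thm:main} to powers of the suspension.

Assume that $A$ has finite global dimension, and identify $\cD$ with the homotopy category of bounded complexes of finite dimensional injective modules. Let $\cK_m$ be the homotopy category of $m$-periodic complexes of such modules. It is the stable category of a Frobenius category, hence triangulated; see \cite[thm.\ I.2.6]{Happel}. Let $\pi$ denote reduction of the grading modulo $m$.

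Let $F$ shift complexes by $m$ degrees without changing signs. It is isomorphic to $\Sigma^m$, so it can be viewed as a triangulated autoequivalence. Splitting chain maps and homotopies into homogeneous components gives
\begin{equation}
\label{equ:pi}
  \Hom_{\cK_m}(\pi X,\pi Y) \cong \bigoplus_{n \in \BZ} \Hom(F^nX,Y),
\end{equation}
compatibly with composition. The same formula holds for chain maps before passing to homotopy classes.

\begin{proof}[Proof of Theorem \ref{thm:differential}]
Assume that all objects of $\cK_m$ are gradable. By \eqref{equ:pi}, the category $\cD/F$ is $\Hom$ finite and equivalent to $\cK_m$, so it has weak cokernels. Hence $A$ is piecewise hereditary by Theorem \ref{thm:main}.

Conversely, assume that $A$ is piecewise hereditary. The categories of finite dimensional projective and injective modules are equivalent. So \eqref{equ:HZ} gives a number $\beta$ such that each indecomposable bounded complex of finite dimensional injective modules has at most $\beta$ non-zero terms.

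Let $C \neq 0$ be an $m$-periodic complex of such modules, and unroll it to a $\BZ$-graded complex $\widetilde{C}$. Choose $j$ with $\widetilde{C}^j \neq 0$. The brutal truncation of $\widetilde{C}$ to $[j-\beta,j+\beta]$ has an indecomposable summand $M$ with $M^j \neq 0$. It vanishes at both ends of the interval, so it is a summand of $\widetilde{C}$. The inclusion and projection induce chain maps $\pi M \to C \to \pi M$ whose composition has degree $0$ component $\id_M$.

The algebra of chain endomorphisms of $\pi M$ is finite dimensional and $\BZ$-graded with local degree $0$ part, so it is local by \cite{GG}. Its homogeneous elements of non-zero degree are nilpotent, hence in the radical. So the composition is invertible, and $\pi M$ is a summand of $C$. Induction on $\dim_k C$ shows that $C$ is gradable.

The last statement is the case $m=1$. Indeed, when $A$ has finite global dimension, a differential module is Gorenstein injective if and only if its underlying module is injective; see \cite[3.4]{HJ}.
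\end{proof}

\begin{Remark}
The first half of the proof also applies to the trivial extension $T = A \ltimes \Hom_k(A,k)$ with its natural grading. If $A$ has finite global dimension, then the stable category of finite dimensional graded $T$-modules is triangle equivalent to $\cD$ by \cite{Happel}. Its orbit category under the degree shift embeds fully faithfully in the stable category of finite dimensional $T$-modules. So by Theorem \ref{thm:main}, if all finite dimensional $T$-modules are gradable, then $A$ is piecewise hereditary.
\end{Remark}

\begin{thebibliography}{99}

\bibitem{Amiot} C.\ Amiot, \emph{Cluster categories for algebras of global dimension 2 and quivers with potential}, Ann.\ Inst.\ Fourier (Grenoble) {\bf 59} (2009), 2525--2590.

\bibitem{AO} C.\ Amiot and S.\ Oppermann, \emph{The image of the derived category in the cluster category}, Int.\ Math.\ Res.\ Not.\ IMRN (2013), 733--760.

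\bibitem{BMRRT} A.\ B.\ Buan, R.\ Marsh, M.\ Reineke, I.\ Reiten, and G.\ Todorov, \emph{Tilting theory and cluster combinatorics}, Adv.\ Math.\ {\bf 204} (2006), 572--618.

\bibitem{CR} X.-W.\ Chen and C.\ M.\ Ringel, \emph{Hereditary triangulated categories}, J.\ Noncommut.\ Geom.\ {\bf 12} (2018), 1425--1444.

\bibitem{Fu} C.\ Fu, \emph{On root categories of finite-dimensional algebras}, J.\ Algebra {\bf 370} (2012), 233--265.

\bibitem{GG} R.\ Gordon and E.\ L.\ Green, \emph{Graded Artin algebras}, J.\ Algebra {\bf 76} (1982), 111--137.

\bibitem{Happel} D.\ Happel, ``Triangulated categories in the representation theory of finite dimensional algebras'', London Math.\ Soc.\ Lecture Note Ser., vol.\ 119, Cambridge University Press, Cambridge, 1988.

\bibitem{HZ} D.\ Happel and D.\ Zacharia, \emph{A homological characterization of piecewise hereditary algebras}, Math.\ Z.\ {\bf 260} (2008), 177--185.

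\bibitem{HS} M.\ Harada and Y.\ Sai, \emph{On categories of indecomposable modules I}, Osaka J.\ Math.\ {\bf 7} (1970), 323--344.

\bibitem{HJ} H.\ Holm and P.\ J\o rgensen, \emph{Minimal semiinjective resolutions in the $Q$-shaped derived category}, arXiv preprint (2024).

\bibitem{Keller} B.\ Keller, \emph{On triangulated orbit categories}, Doc.\ Math.\ {\bf 10} (2005), 551--581.

\bibitem{PX} L.\ Peng and J.\ Xiao, \emph{Root categories and simple Lie algebras}, J.\ Algebra {\bf 198} (1997), 19--56.

\bibitem{RZ} C.\ M.\ Ringel and P.\ Zhang, \emph{Representations of quivers over the algebra of dual numbers}, J.\ Algebra {\bf 475} (2017), 327--360.

\bibitem{Stai} T.\ Stai, \emph{The triangulated hull of periodic complexes}, Math.\ Res.\ Lett.\ {\bf 25} (2018), 199--236.

\end{thebibliography}

\end{document}
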